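\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Detecting Discrete Painlev\'e Equations in Seven Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a finite test which decides whether a second order birational difference equation has zero algebraic entropy, and whether it is a discrete Painlev\'e equation. The equation may be non-autonomous, of any degree, and written in any birational coordinates. Its singularities have to be followed for only seven steps, and in the Painlev\'e case the blowing-up of the base points of the first seven iterates dominates the space of initial values. The number seven is optimal. We also show that the entropy vanishes if and only if the degrees of the iterates satisfy $d_{22}\le 4d_{11}-3d_0$, and that $11$ is the smallest index for which an inequality of this form is a valid test.
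\end{abstract}

\section{Introduction}

In Sakai's theory \cite{Sakai} a discrete Painlev\'e equation is identified through its space of initial values. Equations from applications rarely come in standard coordinates, so one must first find this surface or show that there is none. Kajiwara, Noumi and Yamada \cite[Section 4.3]{KNY} propose to iterate the equation and to collect the points of indeterminacy of the iterates. They leave the number of iterations unspecified, and the method gives no verdict if no configuration has appeared. The identification procedure of \cite{DFS} also begins with the construction of the surface.

The two usual integrability tests have the same difficulty. Singularity confinement \cite{GRP} does not say how long to wait for a singularity to disappear. Late confinement destroys integrability in many families \cite{HV,MWGR}, and confining at the first opportunity is recommended as a rule of thumb \cite{GRWM}. Algebraic entropy \cite{BV} is a limit, which in practice is often inferred from an initial part of the degree sequence.

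Much is known in the autonomous case. Diller and Favre \cite{DF} classified birational maps of surfaces by degree growth. The entropy is determined by the orbits of the base points \cite{BD,Kim}, but these orbits can be arbitrarily long. Cantat, D\'eserti and Xie \cite{CDX} bounded the degree of the invariant pencil of a Halphen or Jonqui\`eres twist in terms of the degree of the map. For the dynamical degree $\lambda$, Xie \cite{Xie} proved $\lambda\ge d_2/(4d_1)$ and gave an approximation algorithm. Blanc and Cantat \cite{BC}, using a theorem of McMullen \cite{McM}, proved that $\lambda$ is either $1$ or at least Lehmer's number. For non-autonomous equations, Mase \cite{Mase} showed that zero entropy and unbounded degrees characterize Sakai's class among the equations already known to have a space of initial values.

The aim of this paper is to turn the method of \cite{KNY} into a decision procedure with an optimal, absolute number of steps. No confinement hypothesis is made. We prove that singularities which last more than seven steps can be treated as unconfined: this never changes the answer to the question of integrability. To our knowledge no bound of this kind, valid for all degrees and all coordinates, was known even for autonomous maps.

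The plan is as follows. In Section 2 we describe the test on an example and state the results. Section 3 collects properties of the Picard lattice; here we use the infinite dimensional hyperbolic space of Manin and Cantat \cite{Cantat}. Section 4 contains the main step, a lemma on eight disjoint exceptional classes, and the criterion for zero entropy. In Section 5 we construct the space of initial values. Section 6 treats the test by degrees.

We consider only second order equations with coefficients in a difference field. Arbitrary sequences of coefficients can produce essentially arbitrary degree growth \cite{Mase} and are excluded. Our degree test is optimal among inequalities of its form, but we do not determine the least number of degrees needed by a test of any form.

\section{Overview of the Test}

In this section we define the finite data used by the test, compute them in an example, and state the theorems.

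\subsection{Base points and chains}\label{sec:chains}

Let $\K$ be an algebraically closed field of characteristic zero with an automorphism $\sigma$. Examples are the algebraic closure of $\mathbb{C}(t)$ with $\sigma(t)=t+1$ or $qt$, that of a field of elliptic functions with a shift, and $\mathbb{C}$ with the identity. Consider an equation
\begin{equation}
\overline f=R_1(f,g),\qquad \overline g=R_2(f,g),
\end{equation}
where $(R_1,R_2)$ is birational over $\K$. We identify it with the automorphism $T$ of $\K(f,g)$ which extends $\sigma$ and sends $f,g$ to $R_1,R_2$. Dynamical degrees of such twisted maps are studied in \cite{AX}.

A \emph{model} is a smooth projective surface over $\K$ with function field $\K(f,g)$. The direct limit of the Picard groups of all models is
\begin{equation}
\Lambda=\Z H_1\oplus\Z H_2\oplus\bigoplus_P\Z E_P ,
\end{equation}
where $P$ runs over all points of $\PP^1\times\PP^1$, infinitely near points included. Here $H_1,H_2$ are the classes of $f=\mathrm{const.}$ and $g=\mathrm{const.}$ The nonzero intersection numbers of the generators are $H_1\cdot H_2=1$ and $E_P^2=-1$. For $v\in\Pic Y$ put $\omega(v)=-K_Y\cdot v$. This defines a linear form on $\Lambda$ with $\omega(H_i)=2$ and $\omega(E_P)=1$.

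The automorphism $T$ carries the local rings of a model $Y$ to those of a model $T(Y)$. It therefore acts on $\Lambda$ as an isometry, preserving $\omega$, the effective classes and the nef classes. Put $H=H_1+H_2$ and
\begin{equation}
d_n=H\cdot T^n(H),\qquad \lambda=\lim_{n\to\infty}d_n^{1/n}.
\end{equation}
The algebraic entropy is $\log\lambda$. We call $P$ a \emph{base point} of $T^n$ if $E_P\cdot T^n(H)>0$. These are the points of indeterminacy of $T^n(f)$ and $T^n(g)$, including the infinitely near ones. Let $B_N$ be the set of base points of $T,T^2,\ldots,T^N$, and let $X_N$ be the blowing-up of $\PP^1\times\PP^1$ at $B_N$.

Suppose that $P$ is not a base point of $T$. Then $T^{-1}(E_P)$ is orthogonal to $H$, so it has the form $k(H_1-H_2)-\sum m_QE_Q$. Its square is $-1$ and $\omega$ takes the value $1$ on it. Hence
\begin{equation}
T^{-1}(E_P)=E_{\varphi(P)}
\end{equation}
for a unique point $\varphi(P)$, the image of $P$ under the time evolution. The map $\varphi$ is a bijection from the points which are not base points of $T$ to those which are not base points of $T^{-1}$. A maximal orbit of $\varphi$ is a cycle, an infinite orbit, or a \emph{chain}
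\begin{equation}
P_1\to P_2\to\cdots\to P_L ,
\end{equation}
which starts at a base point of $T^{-1}$ and ends at a base point of $T$. A chain of \emph{length} $L$ describes a singularity confined after $L$ steps. There are finitely many chains. Moreover, $P\in B_N$ if and only if $\varphi^j(P)$ is a base point of $T$ for some $j$ with $0\le j<N$.

If $T(\theta)=\theta$, the multiplicity $\theta\cdot E_P$ is constant along each orbit of $\varphi$. Thus the lattice
\begin{equation}
I_N=\{\theta\in\Pic X_N\mid T(\theta)=\theta\}
\end{equation}
involves only the chains $c$ of length $L_c\le N$. Let $P_c$ and $Q_c$ be the first and the last point of $c$. Then $I_N$ consists of the classes $\theta=k_1H_1+k_2H_2-\sum_c m_c\sum_{P\in c}E_P$ whose coefficients solve the linear system
\begin{equation}\label{eq:system}
T\Bigl(k_1H_1+k_2H_2-\sum_c m_cE_{P_c}\Bigr)=k_1H_1+k_2H_2-\sum_c m_cE_{Q_c}.
\end{equation}
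For such a class
\begin{equation}\label{eq:form}
\theta^2=2k_1k_2-\sum_cL_cm_c^2,\qquad \omega(\theta)=2k_1+2k_2-\sum_cL_cm_c .
\end{equation}
To compute $I_N$ one thus follows each base point of $T^{-1}$ for at most $N$ steps and solves \eqref{eq:system}.

\subsection{The non-autonomous Lyness equation: an example}\label{sec:example}

Consider
\begin{equation}\label{eq:lyness}
x_{n+1}x_{n-1}=x_n+a_n,\qquad\text{that is,}\qquad T(f)=g,\quad T(g)=\frac{g+a}{f},
\end{equation}
with either $a_n=q^nt$ or $a_n=t+n$, where $t$ is transcendental. The base points of $T$ are $P_0=(\infty,\infty)$ and $Q=(0,-a)$. Those of $T^{-1}$ are $P_0$ and $P_1=(-\sigma^{-1}(a),0)$. So $P_0$ is a chain of length one.

The orbit of $P_1$ is known (see \cite{GRW}). Put $r=a_2/a_1$. Starting from a generic $x_0$ and letting $x_1$ tend to $-a_1$, we obtain in the planes $(x_n,x_{n+1})$, $n=1,\ldots,7$, the points
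\begin{equation}
(-a_1,0),\ (0,-r),\ (-r,\infty),\ (\infty,\infty)',\ (\infty,-r^{-1}),\ (-r^{-1},0),\ (0,-ra_7).
\end{equation}
Here $(\infty,\infty)'$ is infinitely near to $P_0$, in the direction $g/f=-r^{-1}$. None of the first six points is a base point of $T$. The seventh is one exactly when $a_1a_8=a_2a_7$. This holds for $a_n=q^nt$ and fails for $a_n=t+n$.

In both cases
\begin{gather*}
T(H_1)=H_2,\qquad T(H_2)=H_1+H_2-E_{P_0}-E_Q,\\
T(E_{P_0})=H_2-E_{P_0},\qquad T(E_{P_1})=H_2-E_Q .
\end{gather*}
If the second chain is present, with multiplicity $m$, then \eqref{eq:system} gives $k_1=k_2=2m$ and multiplicity $m$ at $P_0$. If it is absent, the only solution is zero. Hence $I_6=0$ for both equations, and $I_7=0$ for $a_n=t+n$. For $a_n=q^nt$ we find
\begin{equation}\label{eq:delta}
I_7=\Z\delta,\qquad \delta=2H_1+2H_2-E_{P_0}-E_{P_1}-\cdots-E_{P_7},\qquad \delta^2=\omega(\delta)=0 .
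\end{equation}
The point $P_1$ of this configuration is a base point of $T^7$, but not of $T,\ldots,T^6$.

\subsection{Main results}

We say that $T$ is of \emph{Painlev\'e type} if there is a model $X$ such that $-K_X$ is nef, $K_X^2=0$, $T(X)=X$, and $T$ has infinite order on $\Pic X$. Such an $X$ is a generalized Halphen surface in the sense of \cite{Sakai}. The condition $T(X)=X$ says that the equation lifts to an isomorphism from $X$ to the surface with shifted parameters. This class contains the discrete Painlev\'e equations in all directions, their projective reductions, and the QRT and Halphen maps which arise as their autonomous limits.

\begin{thm}\label{thm:main}
Let $T$ be any second order birational equation over $\K$.
\begin{enumerate}
\item $T$ has positive entropy if and only if $I_7$ is negative definite (possibly zero).
\item $T$ is of Painlev\'e type if and only if $I_7$ is negative semidefinite and contains a class $\delta\ne0$ with $\delta^2=\omega(\delta)=0$. In this case $X$ is unique, and it is obtained from $X_7$ by successively contracting $(-1)$-curves orthogonal to $\delta$.
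\item In the remaining case the degrees are bounded or $T$ preserves a pencil of rational curves.
\end{enumerate}
In neither 1 nor 2 can the number $7$ be replaced by $6$.
\end{thm}

The types of behavior in this theorem are those of \cite{DF,Mase}; what is new is that $I_7$ distinguishes them. The last assertion follows from the others and Section \ref{sec:example}: for $a_n=q^nt$ the equation is of Painlev\'e type, although $I_6=0$.

Let $\lambda_L=1.17628\ldots$ be Lehmer's number, the largest real root of
\begin{equation}\label{eq:lehmer}
x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1 .
\end{equation}

\begin{thm}\label{thm:degree}
Let $D\in\Lambda$ be a nonzero nef class, and put $\Delta_n=D\cdot T^n(D)-D^2$.
\begin{enumerate}
\item $T$ has zero entropy if and only if $\Delta_{22}\le4\Delta_{11}$.
\item If the entropy is positive, then $\lambda\ge\lambda_L$, and for all $n\ge1$
\[
\bigl|\,\Delta_{2n}/\Delta_n-\lambda^n-\lambda^{-n}\bigr|\le2 .
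\]
\item For each $n$ with $1\le n\le10$ there is an equation of positive entropy such that $\Delta_{2n}\le4\Delta_n$ for $D=H$.
\end{enumerate}
\end{thm}

For $D=H$ the test reads $d_{22}\le4d_{11}-3d_0$, where $d_0=2$. For a three-point equation and $D=H_1$, it says that the degree of $x_{22}$ in $x_1$ is at most four times that of $x_{11}$.

\section{Picard Lattice and Its Isometries}

In this section we collect the facts on $\Lambda$ used in the proofs.

\subsection{The completed lattice}

Let $\hL$ be the space of real vectors $k_1H_1+k_2H_2-\sum m_PE_P$ with $\sum m_P^2<\infty$. It is a Hilbert space for the norm $\|v\|^2=(v\cdot H)^2-v^2$, and the intersection form has signature $(1,\infty)$. We use the following standard facts \cite{BIM,Cantat,BC}.

First, the Hodge index theorem holds. If $\theta\ne0$ and $\theta^2\ge0$, then
\begin{equation}\label{eq:hodge}
w\cdot\theta=0\quad\Longrightarrow\quad w^2\le0,\ \text{ with equality only if }w\in\R\theta .
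\end{equation}
Second, if $y^2>0$, any set on which $v^2$ and $v\cdot y$ are bounded is bounded in norm. In particular, isometries of $\Lambda$ extend continuously to $\hL$. Third, an isometry $U$ which preserves the cone $\{v^2>0,\ v\cdot H>0\}$ satisfies exactly one of the following:
\begin{itemize}
\item[(A)] $U$ fixes a nonzero vector $\theta\in\hL$ with $\theta^2\ge0$;
\item[(B)] there are isotropic vectors $\theta_\pm$ with $\theta_+\cdot\theta_-=1$ and $U(\theta_\pm)=\lambda^{\pm1}\theta_\pm$, where $\lambda>1$.
\end{itemize}
In case (A) we put $\lambda=1$.

\begin{lem}\label{lem:growth}
Let $D\in\Lambda$ be nonzero with $D^2\ge0$, and put $\Delta_n=D\cdot U^n(D)-D^2$. In case {\rm(A)} we have $0\le\Delta_{kn}\le k^2\Delta_n$. In case {\rm(B)} we have $\Delta_n>0$ for $n\ge1$, $\Delta_n^{1/n}\to\lambda$, and
\begin{equation}\label{eq:twosided}
(\lambda^n+\lambda^{-n}-2)\Delta_n\le\Delta_{2n}\le(\lambda^n+\lambda^{-n}+2)\Delta_n .
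\end{equation}
\end{lem}

\begin{proof}
On a negative semidefinite subspace write $|w|=\sqrt{-w^2}$; this is a seminorm. In case (A) the vectors $U^n(D)-D$ lie in $\theta^\perp$, and $|U^n(D)-D|^2=2\Delta_n$. The triangle inequality gives the claim.

In case (B) write $D=a\theta_++b\theta_-+v$ with $v$ orthogonal to $\theta_\pm$. Put $\kappa=2ab=D^2+|v|^2$. If $\kappa=0$, then $D$ is a multiple of $\theta_+$ or $\theta_-$, and its orbit accumulates at $0$. This is impossible in a lattice, so $\kappa>0$. Put $Y=\frac12(\lambda^n+\lambda^{-n})-1$ and $\alpha_j=\frac12|U^{jn}(v)-v|^2$. Then
\begin{equation}
\Delta_n=\kappa Y+\alpha_1,\qquad \Delta_{2n}=2\kappa Y(Y+2)+\alpha_2 ,
\end{equation}
where $0\le\alpha_1\le2|v|^2\le2\kappa$ and $0\le\alpha_2\le4\alpha_1$. This gives the first two claims. Finally,
\begin{align*}
\Delta_{2n}-2Y\Delta_n&=2Y(2\kappa-\alpha_1)+\alpha_2\ge0,\\
(2Y+4)\Delta_n-\Delta_{2n}&=(2Y+4)\alpha_1-\alpha_2\ge0 .\qedhere
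\end{align*}
\end{proof}

In particular the two definitions of $\lambda$ agree for $U=T$. The entropy of $T$ vanishes exactly in case (A).

\subsection{Isotropic classes}

\begin{lem}\label{lem:nef}
Suppose that $T$ fixes no vector of positive square in $\hL$. If $\theta\in\Lambda$ is invariant, $\theta^2=0$ and $\theta\cdot H>0$, then $\theta$ is nef and $\omega(\theta)\ge0$.
\end{lem}

\begin{proof}
The set $\{v^2\ge2,\ v\cdot H>0\}$ is closed and convex, hence weakly closed. If $d_n$ were bounded, the averages of the vectors $T^n(H)$ would have a weak limit point in this set, and that point would be invariant. So $d_n\to\infty$ along a subsequence.

Along this subsequence let $v$ be a weak limit point of the bounded sequence $T^n(H)/d_n$. Then $v\cdot H=1$, $v^2\ge0$ and $v\cdot\theta=0$. By \eqref{eq:hodge}, $v=\theta/(\theta\cdot H)$. Since each $T^n(H)$ is nef, so is $v$. The multiplicities of $T^n(H)/d_n$ are nonnegative, and their sum is $2-4/d_n$ because $\omega(T^n(H))=4$. The multiplicities of $v$ therefore have sum at most $2$, which means $\omega(v)\ge0$.
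\end{proof}

An \emph{exceptional class} is the class of the exceptional curve obtained by blowing up a point of some model. It is effective, has square $-1$, satisfies $\omega=1$, and is orthogonal to the ample classes of that model. The exceptional classes are permuted by $T$.

\begin{lem}\label{lem:orth}
Let $\delta\in\Lambda$ satisfy $\delta^2=\omega(\delta)=0$ and $\delta\cdot H>0$.
\begin{enumerate}
\item Distinct exceptional classes orthogonal to $\delta$ are orthogonal to each other.
\item There is at most one model whose canonical class is proportional to $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $E,E'$ be such classes. By \eqref{eq:hodge}, $(E\pm E')^2\le0$, so $|E\cdot E'|\le1$. If $E\cdot E'=1$, then $E+E'\in\R\delta$, which contradicts $\omega(E+E')=2$. If $E\cdot E'=-1$, then $E'-E=a\delta$. Let $A$ be an ample class of a model with $A\cdot E=0$. Since $A\cdot E'\ge0$ and $A\cdot\delta>0$, we get $a\ge0$. By symmetry $a\le0$, so $E=E'$.

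2. Let $X,X'$ be two such models. Let $E'$ be the class of a point of $X'$, possibly infinitely near; then $E'\cdot\delta=0$. If $E'$ were not the class of a point of $X$, it would be orthogonal to all those classes by 1. It would then lie in $\Pic X$, and $\omega(E')=-K_X\cdot E'=0$, a contradiction. So the points of $X$ and of $X'$ give the same classes. Taking orthogonal complements, we get $\Pic X=\Pic X'$ in $\Lambda$. The birational map between $X$ and $X'$ has no base points in either direction, so it is an isomorphism.
\end{proof}

\section{Detecting Zero Entropy}

In this section we prove Theorem \ref{thm:main}(1). We first find an invariant vector which avoids one long chain, and then one which avoids all of them.

\subsection{Eight disjoint exceptional classes}

The following lemma uses only the lattice. It remains valid if $\Lambda$ is enlarged by further mutually orthogonal classes of square $-1$ on which $\omega=1$.

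\begin{lem}\label{lem:eight}
Let $U$ be an isometry of $\Lambda$ which preserves $\omega$ and fixes a nonzero $\theta\in\hL$ with $\theta^2\ge0$. Let $E\in\Lambda$ satisfy
\[
E^2=-1,\qquad \omega(E)=1,\qquad E\cdot U^n(E)=0\quad(n=1,\ldots,7).
\]
Then $U$ fixes a nonzero $\theta'\in\hL$ with $\theta'^2\ge0$ and $\theta'\cdot E=0$.
\end{lem}

\begin{proof}
Put $e_n=U^n(E)$ and $u_n=e_0\cdot e_n=u_{-n}$. The number $m=\theta\cdot e_n$ does not depend on $n$, and we may assume $m\ne0$. Every combination $\sum c_ne_n$ with $\sum c_n=0$ is orthogonal to $\theta$, so \eqref{eq:hodge} applies to it.

\emph{Case 1: $u_n=0$ for all $n\ge1$.} For suitable $s\in\R$ the vector $y=e_0+s\theta$ has positive square. Since $y\cdot e_n=sm$ for $n\ge1$, the sequence $(e_n)_{n\ge1}$ is bounded. Let $\theta'$ be a weak limit point of the averages $A_N=(e_1+\cdots+e_N)/N$. It is invariant because $U(A_N)-A_N\to0$. It is nonzero because $\theta'\cdot\theta=m$. For each $n\ge0$ we have $A_N\cdot e_n\to0$, so $\theta'\cdot e_n=0$. It follows that $\theta'\cdot A_N=0$, and hence $\theta'^2=0$.

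In the other cases let $M\ge8$ be the least positive index with $u_M\ne0$. We have
\begin{align*}
0&\ge(e_0-e_M)^2=-2-2u_M,\\
0&\ge\Bigl((M-1)(e_0+e_M)-2\sum_{i=1}^{M-1}e_i\Bigr)^2=2(M-1)^2(u_M-1)-4(M-1).
\end{align*}
Therefore $u_M=\pm1$.

\emph{Case 2: $u_M=-1$.} By \eqref{eq:hodge}, $e_M-e_0=a\theta$ with $a^2\theta^2=0$. Comparing the squares of $e_M$ and $e_0$ gives $2am=0$, so $e_M=e_0$. The vector
\[
\theta'=\theta+m(e_0+\cdots+e_{M-1})
\]
is invariant and orthogonal to $E$, and $\theta'^2=\theta^2+Mm^2>0$.

\emph{Case 3: $u_M=1$.} Put $F=e_0+e_M$ and $F'=U(F)=e_1+e_{M+1}$. Then
\[
F^2=F'^2=0,\qquad F\cdot E=0,\qquad \omega(F)=\omega(F')=2 .
\]
We show that $F'=F$, so that $\theta'=F$ is the required vector.

The classes $e_1,\ldots,e_M$ are orthogonal to each other and to both $F$ and $F'$. Put $\nu=F\cdot F'$ and
\begin{equation}
w=M(F+F')-4(e_1+\cdots+e_M).
\end{equation}
From $(F-F')^2=-2\nu\le0$ and $w^2=2M^2\nu-16M\le0$ we obtain
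\begin{equation}\label{eq:bound}
0\le\nu\le 8/M .
\end{equation}
If $\nu=0$, then $F$ and $F'$ are proportional by \eqref{eq:hodge}, and they are equal because $\omega(F)=\omega(F')$.

The only other possibility is $M=8$ and $\nu=1$. In that case $w^2=0$, so $w\in\R\theta$ and $U(w)=w$. With $F''=U(F')$, this equality becomes $e_9-e_1=2(F''-F)$. Hence
\begin{equation}
F'=e_1+e_9=2(e_1+F''-F)\in2\Lambda .
\end{equation}
Then $\nu=F\cdot F'$ is even, a contradiction.
\end{proof}

\begin{rem}
The estimate \eqref{eq:bound} alone would give Theorem \ref{thm:main} with $8$ in place of $7$. The optimal value comes from the parity argument.
\end{rem}

\subsection{Removing the long chains}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $I_7$ is not negative definite, then $T$ is in case (A) and has zero entropy. Conversely, suppose that $T$ has zero entropy, and put $U=T^{-1}$. Let $P_1,\ldots,P_r$ be the first points of the chains of length at least $8$.

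Enlarge $\Lambda$ by mutually orthogonal classes $G_{j,n}$ $(1\le j\le r,\ n\in\Z)$ of square $-1$, with $\omega(G_{j,n})=1$. Extend $U$ by $U(G_{j,n})=G_{j,n+1}$. Let $s_j$ be the isometry which exchanges $E_{P_j}$ and $G_{j,0}$ and fixes the other generators. Put
\begin{equation}
U_0=U,\qquad U_j=Us_1\cdots s_j .
\end{equation}
Thus $U_j$ replaces each of the first $j$ long chains by two infinite orbits.

Any vector $\theta$ fixed by $U_j$ satisfies
\begin{equation}\label{eq:vanish}
\theta\cdot G_{i,n}=0\quad(\text{all }i,n),\qquad \theta\cdot E_{P_i}=0\quad(i\le j).
\end{equation}
Indeed, $U_j(G_{i,n})=G_{i,n+1}$ for $n\ne0$. So $\theta\cdot G_{i,n}$ is constant for $n\le0$ and constant for $n\ge1$, and both constants vanish by square summability. The second equality follows from $U_j(E_{P_i})=G_{i,1}$.

We claim that each $U_j$ fixes a nonzero vector of nonnegative square. This is true for $j=0$. Suppose it is true for some $j<r$. On the chain starting at $P_{j+1}$ the isometry $U_j$ agrees with $U$. Hence the classes $U_j^n(E_{P_{j+1}})$, $0\le n\le7$, belong to eight distinct points. By Lemma \ref{lem:eight}, $U_j$ fixes a nonzero $\theta'$ with $\theta'^2\ge0$ and $\theta'\cdot E_{P_{j+1}}=0$. By \eqref{eq:vanish}, also $\theta'\cdot G_{j+1,0}=0$. So $\theta'$ is fixed by $s_{j+1}$, and therefore by $U_{j+1}=U_js_{j+1}$. This proves the claim.

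Let $\theta$ be the vector obtained for $j=r$. By \eqref{eq:vanish} it lies in the original space $\hL$ and is fixed by every $s_i$. It is therefore fixed by $T$. Its multiplicities are constant along the orbits of $\varphi$. They vanish on the long chains by \eqref{eq:vanish}, and on the infinite orbits by square summability.

The part of $\theta$ supported on the cycles of $\varphi$ is invariant by itself. Deleting it does not decrease the square and does not change $\theta\cdot H$, which is nonzero. What remains is a nonzero vector of $I_7\otimes\R$ with nonnegative square.
\end{proof}

\begin{rem}
Every point of a chain of length at most $7$ is a base point of one of $T^{-a},\ldots,T^{b}$, whenever $a,b\ge0$ and $a+b=7$. So $I_7$ can also be computed from $T^{-3},\ldots,T^4$, which have lower degrees in typical examples.
\end{rem}

\section{Point Configuration from Seven Iterations}

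In this section we complete the proof of Theorem \ref{thm:main}. We then show that two iterations are enough for translations.

\subsection{Construction of the space of initial values}\label{sec:surface}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $I_7$ is negative semidefinite and contains $\delta\ne0$ with $\delta^2=\omega(\delta)=0$. Choose the sign so that $\delta\cdot H>0$.

\emph{Step 1: $T$ fixes no vector of positive square in $\hL$.} Let $\mathcal{E}$ be the set of exceptional classes orthogonal to $\delta$. It is stable under $T$, and its elements are mutually orthogonal by Lemma \ref{lem:orth}. It contains $E_P$ for every $P\notin B_7$. Its other elements are orthogonal to these, so they lie in $\Pic X_7$ and are finite in number.

Let $V$ be the closed span of $\mathcal{E}$. Then $V$ is negative definite, $\hL=V\oplus V^\perp$, and both summands are stable under $T$. Moreover $V^\perp\subset\Pic X_7\otimes\R$. An invariant vector of positive square would project to a vector of positive square in $I_7\otimes\R$, contrary to the assumption. This proves Step 1. By Lemma \ref{lem:nef}, $\delta$ is nef.

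\emph{Step 2: contraction.} Starting from $X_7$, contract $(-1)$-curves orthogonal to $\delta$ as long as possible. We reach a model $X$ such that $\delta\in\Pic X$ is nef and $K_X\cdot\delta=0$.

Every irreducible curve $C\subset X$ with $\delta\cdot C=0$ satisfies $K_X\cdot C\ge0$. If $C^2<0$, this follows from the adjunction formula, because $C$ is not a $(-1)$-curve. Otherwise $C\in\R\delta$ by \eqref{eq:hodge}, and $K_X\cdot C=0$.

By the Riemann--Roch theorem $\chi(K_X+\delta)=1$, while $h^2(K_X+\delta)=h^0(-\delta)=0$. So $K_X+\delta$ is the class of an effective divisor, possibly zero. This divisor is orthogonal to the nef class $\delta$, and so are all its components. Consequently
\[
K_X^2=K_X\cdot(K_X+\delta)\ge0 .
\]
By \eqref{eq:hodge}, $K_X$ is proportional to $\delta$. Since $\chi(-K_X)=1$ and $h^0(2K_X)=0$, the class $-K_X$ is effective. It is therefore a positive multiple of $\delta$, so it is nef with square zero.

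\emph{Step 3: invariance.} The canonical class of $T(X)$ is $T(K_X)=K_X$. By Lemma \ref{lem:orth}, $T(X)=X$. If $T$ had finite order on $\Pic X$, the sum of the orbit of an ample class would contradict Step 1. Thus $T$ is of Painlev\'e type.

Conversely, let $T$ be of Painlev\'e type on a model $X$, and put $\delta=-K_X$. If $T$ fixed a vector of positive square, all its orbits would be bounded, and it would have finite order on $\Pic X$. So there is no such vector. By \eqref{eq:hodge}, every invariant vector of nonnegative square is then proportional to $\delta$.

The entropy is zero, so Theorem \ref{thm:main}(1) shows that $\delta\in I_7$, and $I_7$ is negative semidefinite. Step 2 produces from $X_7$ a model whose canonical class is proportional to $\delta$. By Lemma \ref{lem:orth} this model is $X$. In particular $X$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
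If $T$ fixes a vector of positive square, the degrees are bounded. Otherwise $I_7$ contains a class $\theta$ with $\theta^2=0$, $\theta\cdot H>0$ and $\omega(\theta)\ne0$. By Lemma \ref{lem:nef}, $\theta$ is nef and $\omega(\theta)>0$.

The Riemann--Roch theorem on $X_7$ gives $h^0(\theta)\ge1+\omega(\theta)/2>1$. The moving part $\mu$ of $|\theta|$ is nef and satisfies $0\le\mu\cdot\theta\le\theta^2=0$. So $\mu$ is a positive multiple of $\theta$, and $|\mu|$ has no base points. Its Stein factorization is a fibration whose general fiber $C$ satisfies $C^2=0$ and $\omega(C)>0$. This fiber is a rational curve. Its class is proportional to $\theta$, so $T$ preserves the pencil $|C|$.
\end{proof}

Once $X$ is known, its surface type and symmetry type are read from the anticanonical divisor as in \cite[Section 3.4]{KNY}.

\subsection{Translations}

It is remarked in \cite[Section 4.2]{KNY} that points of the configuration which are invisible to $T$ and $T^{-1}$ appear for mappings finer than the translations of the root lattice. For translations this never happens, in any coordinates.

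Suppose that $T$ acts on $\Pic X$ as the Kac translation by an element $\alpha\notin\Z\delta$ of the root lattice, where $\delta=-K_X$. The formula for this translation \cite[Section 3.2]{KNY} gives
\begin{equation}
v\cdot T^n(v)=v^2-\tfrac12n^2(v\cdot\delta)^2\alpha^2\qquad(v\in\Pic X),
\end{equation}
where $\alpha^2\le-2$. Let $P$ be a point with $m=\delta\cdot E_P\ne0$. Write $E_P=v+v'$ with $v\in\Pic X$ and $v'$ in the orthogonal complement, which is negative definite and stable under $T$. The Cauchy--Schwarz inequality gives $v'\cdot T^2(v')\ge v'^2$. Hence
\begin{equation}
E_P\cdot T^2(E_P)\ge-1+4m^2>0 .
\end{equation}
For three consecutive points of a chain this intersection number would be zero. So $\delta$ is supported on chains of length at most two, and each of their points is a base point of $T$ or of $T^{-1}$. Step 2 of Section \ref{sec:surface} then shows that $X_2$ already dominates $X$.

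\section{Degree Growth}

In this section we prove Theorem \ref{thm:degree}. We use the following theorem of McMullen \cite{McM}: in the geometric representation of a Coxeter group, the spectral radius of each element is either $1$ or at least $\lambda_L$. For autonomous maps the bound $\lambda\ge\lambda_L$ is due to Blanc and Cantat \cite{BC}, and the upper bound in \eqref{eq:twosided} is a refinement, for birational maps, of Xie's inequality \cite{Xie}.

\subsection{A test with two degrees}

\begin{proof}[Proof of Theorem \ref{thm:degree}(1) and (2)]
By Lemma \ref{lem:growth}, zero entropy implies $\Delta_{22}\le4\Delta_{11}$, and the estimate in (2) is \eqref{eq:twosided}. It remains to show that $\lambda>1$ implies $\Delta_{22}>4\Delta_{11}$ and $\lambda\ge\lambda_L$.

Use the basis of $\Lambda$ given by a line and the points of $\PP^2$. The automorphism which acts as $\sigma$ on $\K$ and fixes $f,g$ permutes these points. It differs from $T$ by a Cremona transformation. By the Noether--Castelnuovo theorem, $T$ therefore acts on $\Lambda$ as a product of permutations of points and reflections associated with standard quadratic transformations (see \cite[Section 5]{BC}). Moving the permutations to the right, we can write $T=w\pi$. Here $\pi$ is a permutation of points, and $w$ lies in the Weyl group $W(E_k)$ of a finite set of points.

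Choose $n$ with $\lambda^n+\lambda^{-n}>6$, and put $N=\max(2n,22)$. The classes $T^i(D)$, $0\le i\le N$, involve finitely many points. Let $\pi'$ be a permutation with finite support which agrees with $\pi$ on these points. Then $T'=w\pi'$ lies in some $W(E_{k'})$, and $T'^i(D)=T^i(D)$ for $0\le i\le N$.

By \eqref{eq:twosided} we have $\Delta_{2n}>4\Delta_n$. The same inequality holds for $T'$, so $T'$ is in case (B). By McMullen's theorem its eigenvalue $\lambda'$ is at least $\lambda_L$. Now
\[
\lambda_L^{11}>1.176^{11}>5.9>3+2\sqrt2 ,
\]
so $\lambda'^{11}+\lambda'^{-11}>6$. Applying \eqref{eq:twosided} to $T'$ gives $\Delta_{22}>4\Delta_{11}$.

Finally, comparing \eqref{eq:twosided} for $T$ and for $T'$ gives
\[
\lambda^n+\lambda^{-n}\ge\lambda_L^n+\lambda_L^{-n}-4 .
\]
This holds for all large $n$, and so $\lambda\ge\lambda_L$.
\end{proof}

\subsection{Optimality of the index}

\begin{proof}[Proof of Theorem \ref{thm:degree}(3)]
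Let $Y$ be the blowing-up of nine generic points of $\PP^1\times\PP^1$. Let $\K$ be the algebraic closure of the field of their moduli. Under the Cremona action, every element of $W(E_{10})$ gives an automorphism of $\K(f,g)$ which preserves $\K$ and $Y$, and which acts on $\Pic Y$ by the standard representation (\cite{DO}; \cite[Section 5.1]{KNY} with ten points).

A Coxeter element $c$ has characteristic polynomial \eqref{eq:lehmer} on $K_Y^\perp$ \cite{McM}. Let $\theta_\pm$ be its eigenvectors for $\lambda_L^{\pm1}$, with $\theta_+\cdot\theta_-=1$ and $\theta_\pm\cdot H>0$. Let $e^{\pm i\tau}$ be a pair of eigenvalues on the unit circle, and choose $v$ with $v^2=-2$ in the corresponding real plane. The vector $\xi=\theta_++\theta_-+v$ is isotropic. With $C_n=\frac12(\lambda_L^n+\lambda_L^{-n})$ we have $\xi\cdot c^n(\xi)=2(C_n-\cos n\tau)$. Hence
\begin{equation}\label{eq:xi}
\xi\cdot c^{2n}(\xi)-4\,\xi\cdot c^n(\xi)+3\xi^2=4\bigl((C_n-1)^2-(1-\cos n\tau)^2\bigr).
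\end{equation}
This is negative if $C_n+\cos n\tau<2$.

The numbers $2\cos\tau$ are roots of $y^5+y^4-5y^3-5y^2+4y+3$. This polynomial changes sign on $(0.91,0.92)$ and on $(-1.89,-1.88)$. So there are angles $\tau_1\in(62.6^\circ,63^\circ)$ and $\tau_2\in(160^\circ,161^\circ)$. Take $\tau=\tau_1$ for $n=2,3,4,7,8,9$ and $\tau=\tau_2$ for $n=1,5,6,10$. Then
\begin{align*}
\cos n\tau&<0.21, & C_n&<1.73 && (1\le n\le7),\\
\cos n\tau&<-0.77, & C_n&<2.66 && (8\le n\le10).
\end{align*}
Thus \eqref{eq:xi} is negative in every case.

The group $W(E_{10})$ acts with finite covolume on the hyperbolic space of $K_Y^\perp$, so its limit set is the whole boundary. It also fixes the component of $H$ along $K_Y$. Hence the ray of $\xi$ is a limit of rays of classes $w(H)$ with $w\in W(E_{10})$. By continuity, the left hand side of \eqref{eq:xi} stays negative when $\xi$ is replaced by a suitable $w(H)$. The equation $T=w^{-1}cw$ then has $\lambda=\lambda_L$ and $d_{2n}<4d_n-3d_0$.
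\end{proof}

\end{document}
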